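# A short proof of the index bound for minimal hypersurfaces in flat tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrozio, Carlotto and Sharp bounded the Morse index of a closed minimal hypersurface in a flat torus from below by an affine function of its first Betti number. Their proof uses a system of differential equations in a principal frame and, in dimension three, a classification theorem of do Carmo and Dajczer. We replace both by an inspection of the first nonzero Taylor term of a harmonic function at one point.

## 1. Introduction

We prove the main theorem of [2].

**Theorem.** *Let $M^n$, $n\ge2$, be a closed connected minimal hypersurface immersed in a flat torus $\mathbb R^{n+1}/\Gamma$, either one-sided or two-sided. Suppose that the principal curvatures are all distinct at some point, or that $n\in\{2,3\}$. Then*
$$
\operatorname{index}(M)\ \ge\ \frac{2}{n(n+1)}\bigl(b_1(M)-(2n-1)\bigr).
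$$

Connectedness is implicit in [2]: two parallel flat subtori have index $0$ and $b_1=2n$.

### Previous work

The case $n=2$ is due to Ros [13]. The proof in [2] has three parts.

1. The components of $N\wedge X$, where $N$ is the unit normal and $X$ is a harmonic vector field, serve as test functions. This follows Savo [14] and [1]. It reduces the problem to counting the fields $X$ for which $\nabla X$ commutes with the shape operator.
2. These fields form a space of dimension at most $2n-1$. This is the main step, and it builds on an argument of C. Li [10]. One chooses a smooth principal frame on a ball. Using the Ricci identities, one derives case by case a closed system for $2n-1$ components of $X$ and $\nabla X$. One then applies ODE uniqueness along geodesics, followed by unique continuation.
3. For $n=3$, the hypothesis on the principal curvatures is removed by a theorem of do Carmo and Dajczer [5]: a minimal hypersurface of $\mathbb R^4$ with a repeated principal curvature at every point is flat or part of a catenoid.

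Mendes and Radeschi [11] extended the method to compact symmetric spaces. Kajigaya and Kunikawa [7] state the inequality in all dimensions with no hypothesis on the principal curvatures. They refine the argument of part 2 and combine it with a further technical result. Their extension is neither used nor reproved here.

For hypersurfaces of finite total curvature in $\mathbb R^{n+1}$, Chodosh and Gianocca [4] obtained a sharp analogue of part 2; see also J. Li [9]. Their argument takes place along an end, so it does not apply to closed hypersurfaces.

### What is new

We keep part 1, with a shorter derivation of its identity. Parts 2 and 3 are replaced, respectively, by two elementary facts about a nonzero homogeneous harmonic polynomial of degree at least three:

* its Hessian is not everywhere diagonal;
* in three variables, its Hessian has distinct eigenvalues somewhere.

The first fact takes two lines to prove, and the second follows from the maximum principle. The resulting proof needs no principal frame field, no differential system and no classification theorem. The shape operator is only ever diagonalized at one point at a time.

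Replacing a solution of an elliptic equation by its leading harmonic polynomial is a classical device; see Bers [3]. The second fact is in the spirit of Lewy's work on Hessians of harmonic functions in $\mathbb R^3$ [8], which we do not use. No result of [2] is assumed.

## 2. Notation and standard facts

Let $D$ be the Euclidean derivative, and let $\nabla$ and $\Delta$ be the connection and Laplacian of $M$. For a local unit normal $N$, the shape operator $A$ is given by
$$
D_YN=-AY,\qquad D_YZ=\nabla_YZ+\langle AY,Z\rangle N .
$$
Put $L=\Delta+|A|^2$. Both $\Delta$ and $L$ act componentwise on functions with values in $\mathbb R^{n+1}$ or $\Lambda^2\mathbb R^{n+1}$.

Let $x_1,\dots,x_{n+1}$ be the Euclidean coordinates, which are defined locally on $M$. Since $M$ is minimal,
$$
\nabla^2x_a=N_aA,\qquad \Delta x_a=0,\qquad \operatorname{Ric}=-A^2,\qquad LN=0. \tag{1}
$$
Bochner's formula for two harmonic functions $f,h$ reads
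$$
\Delta\langle\nabla f,\nabla h\rangle=2\langle\nabla^2f,\nabla^2h\rangle+2\operatorname{Ric}(\nabla f,\nabla h). \tag{2}
$$

**The index.** A normal vector field is locally of the form $uN$. The operator $uN\mapsto-(Lu)N$ and the second variation $Q(uN)=-\int_M u\,Lu$ do not depend on the local sign of $N$. Let $V$ be the sum of the negative eigenspaces of this operator, so that $\operatorname{index}(M)=\dim V$. For one-sided $M$, this is the usual definition by odd functions on the two-sided double cover. By the spectral theorem,
$$
uN\perp V\ \text{ in }L^2\quad\Longrightarrow\quad Q(uN)\ge0,\ \text{ with equality only if }Lu=0. \tag{3}
$$

**Harmonic fields.** A tangent vector field $X$ is *harmonic* if it is locally the gradient of a harmonic function. Then $S=\nabla X$ is symmetric and trace-free. By Hodge's theorem, the harmonic fields form a space of dimension $b_1(M)$, whether or not $M$ is orientable.

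Smooth solutions of real-analytic elliptic equations are real-analytic [12]. Hence $M$ and its harmonic fields are real-analytic.

## 3. Leading terms

We say that a symmetric endomorphism has *simple spectrum* if its eigenvalues are distinct.

**Lemma 1.** *Let $P\ne0$ be a homogeneous harmonic polynomial of degree $m\ge3$ on $\mathbb R^n$, and let $H=D^2P$.*

*(a) $H(y)$ is not diagonal for some $y$.*

*(b) If $n=3$, then $H(y)$ has simple spectrum for some $y$.*

*Proof.* (a) If all mixed second derivatives vanish, then $P=\sum c_iy_i^m$. Thus $0=\Delta P=m(m-1)\sum c_iy_i^{m-2}$. Since $m\ge3$, every $c_i$ is zero, a contradiction.

(b) Suppose not. Then the eigenvalues of $H$ are everywhere $\lambda,\lambda,-2\lambda$, where $\lambda$ is continuous because $\det H=-2\lambda^3$. After replacing $P$ by $-P$ if necessary, the open cone $\Omega=\{\lambda>0\}$ is nonempty. It does not contain the origin. On $\partial\Omega$ we have $H=0$, and hence $DP=0$ and $P=0$ by Euler's identity.

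Take a ball in $\Omega$ that touches $\partial\Omega$. If $P\le0$ on this ball, Hopf's boundary point lemma [6, Lemma 3.4] gives $DP\ne0$ at the point of contact, which is false. So the maximum $\mu$ of $P$ on $\overline\Omega\cap S^2$ is positive, and it is attained at a point $y\in\Omega$.

The $\lambda$-eigenspace of $H(y)$ is a plane, so it contains a unit vector $v\perp y$. By maximality,
$$
0\ \ge\ \frac{d^2}{dt^2}\Big|_{t=0}P(y\cos t+v\sin t)=\langle Hv,v\rangle-\langle DP,y\rangle=\lambda-m\mu .
$$
But $\lambda$ is the largest eigenvalue of $H(y)$, so $\lambda\ge\langle Hy,y\rangle=m(m-1)\mu>m\mu$. This is a contradiction. ∎

**Lemma 2.** *Let $X\not\equiv0$ be a harmonic field on $M$ such that $X$ and $S=\nabla X$ vanish at $p$. Write $S$ as a matrix in analytic coordinates $y$ centred at $p$ whose coordinate vectors are orthonormal at $p$. Then there is a homogeneous harmonic polynomial $P\neq0$ of degree $m\ge3$ such that*
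$$
\lim_{t\to0}\,t^{2-m}S(ty)=D^2P(y)\qquad\text{for all }y\in\mathbb R^n. \tag{4}
$$

*Proof.* Near $p$, write $X=\nabla f$ with $f(p)=0$. Since $X$ is analytic and $M$ is connected, the Taylor series of $f$ at $p$ is not zero. Let $P$ be its lowest nonzero homogeneous term. By hypothesis, its degree $m$ is at least $3$. Since $g^{ij}=\delta^{ij}+O(|y|)$ and $\partial f=O(|y|^{m-1})$,
$$
S^i_j=g^{ik}\bigl(\partial_k\partial_jf-\Gamma^l_{kj}\,\partial_lf\bigr)=\partial_i\partial_jP+O(|y|^{m-1}).
$$
This gives (4). Taking traces in (4) shows that $P$ is harmonic. ∎

## 4. Proof of the theorem

### Step 1. The test functions

Let $X$ be a harmonic field, regarded as a map $M\to\mathbb R^{n+1}$, and let $S=\nabla X$. Locally $X=\nabla f$ with $f$ harmonic, and $X_a=\langle\nabla f,\nabla x_a\rangle$. So (1) and (2) give
$$
\Delta X=2\langle S,A\rangle N-2A^2X .
$$
At any given point, choose an orthonormal tangent basis with $AE_i=\kappa_iE_i$. By the product rule and $LN=0$,
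$$
\begin{aligned}
L(N\wedge X)&=N\wedge\Delta X+2\sum_iD_{E_i}N\wedge D_{E_i}X\\
&=-2N\wedge A^2X-2\sum_i\kappa_iE_i\wedge\bigl(SE_i+\kappa_i\langle E_i,X\rangle N\bigr).
\end{aligned}
$$
The terms containing $N$ cancel, because $\sum_i\kappa_i^2\langle E_i,X\rangle E_i=A^2X$. Hence
$$
L(N\wedge X)=2\sum_{i<j}(\kappa_j-\kappa_i)\,S_{ij}\,E_i\wedge E_j . \tag{5}
$$
The right side is orthogonal to $N\wedge X$. It vanishes exactly when $AS=SA$.

For $1\le a<b\le n+1$, set
$$
\xi_{ab}=(N_aX_b-N_bX_a)\,N .
$$
These normal fields do not change when $N$ changes sign. They are therefore defined on all of $M$, even when $M$ is one-sided. By (5),
$$
\sum_{a<b}Q(\xi_{ab})=-\int_M\langle N\wedge X,\,L(N\wedge X)\rangle=0. \tag{6}
$$

### Step 2. The inequality when $A(p)$ has simple spectrum

Fix an orthonormal eigenbasis $E_1,\dots,E_n$ of $A(p)$. Impose the following homogeneous linear conditions on a harmonic field $X$:
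$$
\xi_{ab}\perp V\ \text{ for all }a<b,\qquad X(p)=0,\qquad S_{11}(p)=\dots=S_{n-1,n-1}(p)=0 .
$$
Their number is $\binom{n+1}2\operatorname{index}(M)+n+(n-1)$. If the inequality of the theorem fails, this number is less than $b_1(M)$, so some $X\not\equiv0$ satisfies all of them.

For this field, (3) and (6) give $L(N\wedge X)=0$. Thus $AS=SA$ everywhere, by (5). In particular $S(p)$ is diagonal. It is also trace-free and its first $n-1$ diagonal entries vanish, so $S(p)=0$.

Apply Lemma 2 in coordinates with $\partial_i=E_i$ at $p$. Multiply the identity $A(ty)S(ty)=S(ty)A(ty)$ by $t^{2-m}$ and let $t\to0$. We obtain
$$
A(p)\,D^2P(y)=D^2P(y)\,A(p)\qquad\text{for all }y .
$$
Since $A(p)$ is diagonal with distinct entries, $D^2P$ is everywhere diagonal. This contradicts Lemma 1(a).

### Step 3. Dimensions two and three

If $A\equiv0$, then $M$ is flat and harmonic fields are parallel, by integrating (2) with $h=f$. So $b_1(M)\le n$ and the inequality is trivial. Assume from now on that $A\not\equiv0$.

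If $n=2$, then $A$ has simple spectrum wherever it is nonzero, and Step 2 applies.

Let $n=3$. If $A$ is invertible everywhere, the Gauss map $\pm N:M\to\mathbb{RP}^3$ is a local diffeomorphism of closed manifolds, hence a covering. Then $b_1(M)=0$ and there is nothing to prove.

Otherwise there is a point $q$ at which the principal curvatures are $-\kappa,0,\kappa$. If $\kappa\ne0$, Step 2 applies.

Finally, suppose that $A(q)=0$. Let $X$ be the tangential part of the constant vector $N(q)$. By (1), $X$ is harmonic and
$$
S=\nabla X=\langle N,N(q)\rangle A .
$$
Both $X$ and $S$ vanish at $q$. Also $X\not\equiv0$, since otherwise $N=\pm N(q)$ everywhere and $A\equiv0$. Let $P$ be the polynomial given by Lemma 2. By Lemma 1(b), $D^2P(y)$ has simple spectrum for some $y$. By (4), so does $S(ty)$ for small $t\ne0$. Since $S$ is a scalar multiple of $A$, the shape operator has simple spectrum at that point, and Step 2 applies. ∎

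## 5. A remark on dimension three

The proof of the theorem is complete. We add that the self-dual test functions of Chodosh and Gianocca [4] fit into it, and they double the bound for $n=3$:
$$
\operatorname{index}(M^3)\ge\tfrac13\bigl(b_1(M)-5\bigr).
$$

To see this, identify vectors with $1$-forms, and put $u=N\wedge X$ and $\beta=Lu$. The Codazzi equation gives $d(AX)=\sum_iE_i\wedge ASE_i$, so (5) says that $\beta=2\,d(AX)$. Let $u^+=\frac12(u+*u)$ denote the self-dual part in $\Lambda^2\mathbb R^4$, and orient $M$ locally by $N$. Since $\langle u,\beta\rangle=0$ and $dX=0$,
$$
\langle u^+,Lu^+\rangle\operatorname{vol}_M=\tfrac12X\wedge\beta=-d(X\wedge AX).
$$
By Stokes' theorem, applied on the double cover if $M$ is one-sided, (6) holds with the three components of $u^+$ in place of the six components of $u$.

In Step 2, impose orthogonality to $V$ on these three test fields only. Then (3) gives $\beta^+=0$. Since $\beta$ is tangent to a $3$-plane, $\beta\wedge\beta=0$, and so $|\beta|^2=2|\beta^+|^2=0$. Thus $AS=SA$, and the rest of Steps 2 and 3 is unchanged.

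## References

1. L. Ambrozio, A. Carlotto, B. Sharp, *Comparing the Morse index and the first Betti number of minimal hypersurfaces*, J. Differential Geom. 108 (2018), 379–410.
2. L. Ambrozio, A. Carlotto, B. Sharp, *A note on the index of closed minimal hypersurfaces of flat tori*, Proc. Amer. Math. Soc. 146 (2018), 335–344; arXiv:1701.06901.
3. L. Bers, *Local behavior of solutions of general linear elliptic equations*, Comm. Pure Appl. Math. 8 (1955), 473–496.
4. O. Chodosh, M. Gianocca, *Minimal hypersurfaces of Morse index one*, arXiv:2607.27444.
5. M. do Carmo, M. Dajczer, *Rotation hypersurfaces in spaces of constant curvature*, Trans. Amer. Math. Soc. 277 (1983), 685–709.
6. D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
7. T. Kajigaya, K. Kunikawa, *Index estimate by first Betti number of minimal hypersurfaces in compact symmetric spaces*, arXiv:2410.11585.
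8. H. Lewy, *On the non-vanishing of the Jacobian of a homeomorphism by harmonic gradients*, Ann. of Math. 88 (1968), 518–529.
9. J. Li, *Catenoid-sharp index–topology estimates for minimal hypersurfaces*, arXiv:2609.03424.
10. C. Li, *Index and topology of minimal hypersurfaces in $\mathbb R^n$*, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1605.09693.
11. R. Mendes, M. Radeschi, *Virtual immersions and minimal hypersurfaces in compact symmetric spaces*, arXiv:1708.05881.
12. C. B. Morrey, *On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I*, Amer. J. Math. 80 (1958), 198–218.
13. A. Ros, *One-sided complete stable minimal surfaces*, J. Differential Geom. 74 (2006), 69–92.
14. A. Savo, *Index bounds for minimal hypersurfaces of the sphere*, Indiana Univ. Math. J. 59 (2010), 823–837.
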